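\documentclass[leqno,10pt]{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tM}{\widetilde{M}}

\begin{document}

\title[Wild sets of axes]{Wild sets of axes in manifolds without conjugate points and some related disconjugacy results}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct smooth closed manifolds without conjugate points, in every dimension at least three, in which the union of the axes of a deck transformation is not locally rectifiably path connected. This answers a question of Ivanov and Kapovitch. In dimension three, and for cyclic centralizers, we show that the possible spaces of axes are exactly the nonseparating plane continua. The construction rests on a matrix Riccati inequality along the trajectories of a planar Newton equation.
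\end{abstract}

\maketitle

\section{Introduction and main results}

In 1976 J. J. O'Sullivan, \cite{OS}, showed that the closed geodesics in a free homotopy class of a closed manifold without focal points are arranged just as they are in nonpositive curvature. To state his result, let $M$ be a closed Riemannian manifold without conjugate points, and let $\gamma\neq1$ be a deck transformation of its universal covering $\tM$. An \emph{axis} of $\gamma$ is a complete geodesic which $\gamma$ translates along itself. Distinct axes are disjoint. We write $A_\gamma$ for their union, and we call \emph{space of axes} the quotient of $A_\gamma$ obtained by collapsing each axis to a point.

\begin{theorem}[O'Sullivan]\label{th_OS}
If $M$ has no focal points, then $A_\gamma$ is closed and convex.
\end{theorem}

The absence of conjugate points is a strictly weaker assumption, as R. Gulliver proved by local modifications of negatively curved metrics, \cite{Gul}. Under this assumption alone the flat strip theorem is lost, even on surfaces; see K. Burns, \cite{Bur}. What remains of Theorem \ref{th_OS} was found by C. Croke and V. Schroeder, \cite{CS}.

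\begin{theorem}[Croke--Schroeder]\label{th_CS}
If $M$ has no conjugate points, then $A_\gamma$ is connected. If moreover the metric is real analytic, then $A_\gamma$ is locally rectifiably path connected.
\end{theorem}

The second conclusion allowed them to compare the Busemann functions of different axes, and so to obtain their restrictions on $\pi_1(M)$. In \cite[Section 3]{IK}, S. Ivanov and V. Kapovitch raised the question whether $A_\gamma$ is locally rectifiably path connected for every $C^\infty$ metric without conjugate points. They bypassed it by an argument of Sard type, and proved that centralizers in $\pi_1(M)$ virtually split. Later L. Rifford and R. Ruggiero, \cite{RR}, showed that if $\tM$ is quasi-convex and its rays diverge, then two bi-asymptotic geodesics belong to a connected family of such geodesics. Recently a closed three-manifold was found which has a metric without conjugate points but none of nonpositive curvature, \cite{OAI}. As far as we know, the question of Ivanov and Kapovitch has remained open.

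We answer it in the negative. Recall that a \emph{nonseparating plane continuum} is a nonempty compact connected set $K\subset\R^2$ such that $\R^2\setminus K$ is connected. From now on $D_r$ denotes the open disc of radius $r$ about the origin of $\R^2$, and smooth means $C^\infty$.

\begin{theorem}\label{th_main}
Let $M$ be a closed orientable hyperbolic three-manifold and let $\gamma\in\pi_1(M)$ represent a simple closed geodesic. Then $M$ has a smooth metric $g_0$ of nonpositive curvature with the following property. For every nonseparating plane continuum $K\subset D_1$ with more than one point, every $C^\infty$ neighborhood of $g_0$ contains a smooth metric $g$ without conjugate points such that
\begin{itemize}
\item[i)] in a suitable smooth chart $D_3\times\R$ of $\tM$, the axes of $\gamma$ are precisely the lines $\{x\}\times\R$ with $x\in K$, so that $A_\gamma=K\times\R$;
\item[ii)] every complete geodesic of $(\tM,g)$ which stays at bounded distance from an axis of $\gamma$ is itself an axis of $\gamma$.
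\end{itemize}
\end{theorem}

Choosing for $K$ the pseudo-arc, we get the next

\begin{corollary}\label{cor_main}
For every $n\geq3$ there are a smooth closed $n$-manifold without conjugate points and a deck transformation $\gamma$ such that $A_\gamma$ is not path connected, and hence not locally rectifiably path connected. For $n=3$ one can arrange that $\gamma$ has uncountably many axes, no two of which are joined by a continuous path of geodesics bi-asymptotic to them.
\end{corollary}

\begin{remark}
{\rm
In Burns' example the strip between two bi-asymptotic geodesics fails to be flat. In Corollary \ref{cor_main} there is no strip of bi-asymptotic geodesics between them at all. If instead $K$ is a von Koch arc, then $A_\gamma$ is a topological strip in which every rectifiable path lies on a single axis.}
\end{remark}

The topological restriction on $K$ cannot be removed, and this leads to a complete description.

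\begin{theorem}\label{th_char}
For a topological space $X$ the following are equivalent.
\begin{itemize}
\item[i)] There are a smooth closed three-manifold without conjugate points and a deck transformation $\gamma\neq1$ with cyclic centralizer whose space of axes is homeomorphic to $X$.
\item[ii)] $X$ is homeomorphic to a nonseparating plane continuum.
\end{itemize}
\end{theorem}

Near $A_\gamma$ our metrics are warped products over a flat disc, so their geodesics project to solutions of a Newton equation
\begin{equation}\label{newton}
\ddot q=\nabla V(q).
\end{equation}
We are thus led to study the zeros of the solutions of
\begin{equation}\label{jacobi}
\ddot\xi=\Hess V(q)\,\xi .
\end{equation}
If $V$ is convex, no nontrivial solution of \eqref{jacobi} vanishes twice, but then the minimum set of $V$ is convex as well. The analytic content of the paper is that disconjugacy alone is far more flexible.

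\begin{theorem}\label{th_pot}
For every nonseparating plane continuum $K$ there is a smooth function $V\geq0$ on $\R^2$, with $V^{-1}(0)=K$, such that along every solution of \eqref{newton} each nontrivial solution of \eqref{jacobi} has at most one zero.
\end{theorem}

It is classical that disconjugacy follows from the existence of a globally defined solution of a Riccati inequality; see \cite[Chapter XI]{Har}. Here the inequality is $\dot U+U^2\leq\Hess V(q)$. We take for $V$ a very steep function of a harmonic function, and we write down a solution $U$ explicitly on each energy level. Near $K$, and at positive energy $E$, it is built from the Christoffel symbols of the Jacobi--Maupertuis metric $(E+V)|dx|^2$. Farther out it is brought to zero in several steps.

\begin{remark}
{\rm
Ivanov and Kapovitch also ask whether their splitting theorem holds for metrics of a fixed finite smoothness. We do not address that question.}
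\end{remark}

\section{Disconjugacy results}

For $a,b\in\R^2$ we consider the symmetric matrix
\[
\Gamma(a,b)=a\otimes b+b\otimes a-\langle a,b\rangle I,
\]
and we write $a^\perp$ for $a$ rotated by a right angle. A dot denotes the derivative with respect to the time $s$. The energy of a solution of \eqref{newton} is the constant $E=\frac12|\dot q|^2-V(q)$. We fix a smooth function $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,0]$, $\chi'>0$ on $(0,1)$ and $\chi=1$ on $[1,+\infty)$.

Everything in this section depends on the following identity.

\begin{lemma}\label{lem_id}
Let $u$ be a harmonic function on an open subset of $\R^2$, and set $N=\nabla u$, $H=\Hess u$. Let $F$ and $w$ be smooth functions of one variable, and let $q$ be a solution of \eqref{newton} for $V=F(u)$, with energy $E$. Define
\[
P=2(E+F),\qquad G=F'-wP,\qquad U=\Gamma(wN,\dot q),
\]
where along $q$ all functions of one variable are evaluated at $u(q)$. Then
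\begin{equation}\label{identity}
\Hess V-\dot U-U^2=G\left(H+w|N|^2I\right)+G'\,N\otimes N+w'|N|^2\,\dot q^\perp\otimes\dot q^\perp .
\end{equation}
\end{lemma}

\begin{proof}
Identify $\R^2$ with $\mathbb C$ and put $v=\dot q$, so that $|v|^2=P$ and $\dot v=F'N$. One checks that $\Gamma(a,b)\xi=ab\bar\xi$. In particular $U^2=w^2P|N|^2I$. Since $H$ is symmetric and traceless, $H\xi=z\bar\xi$ for a complex valued function $z$. Hence $\Gamma(Hv,v)=PH$, and
\[
\dot U=w'\langle N,v\rangle\Gamma(N,v)+wPH+wF'\left(2N\otimes N-|N|^2I\right).
\]
The equality of complex numbers $2\langle N,v\rangle Nv=|v|^2N^2+|N|^2v^2$ gives
\[
\langle N,v\rangle\Gamma(N,v)=P\,N\otimes N-|N|^2\,v^\perp\otimes v^\perp .
\]
To conclude, subtract $\dot U+U^2$ from $\Hess V=F''N\otimes N+F'H$ and note that
\begin{equation}\label{Gprime}
G'=F''-w'P-2wF'.\qedhere
\end{equation}
\end{proof}

Now let $K\subset D_1$ be a nonseparating continuum with more than one point. The domain $D_1\setminus K$ is doubly connected, and neither component of its complement in the Riemann sphere is a point. So it is conformally equivalent to a round annulus of finite modulus, and the conformal map extends across $\partial D_1$ by reflection. Taking the logarithm of its absolute value and normalizing, we get a harmonic function
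\[
u:\overline D_1\setminus K\to(0,1]
\]
without critical points, which extends harmonically a little beyond $\partial D_1$. It satisfies $u^{-1}(1)=\partial D_1$ and $u(x)\to0$ as $x\to K$. The sets $\{y\leq u\leq1\}$, $y>0$, are compact.

As above we write $N=\nabla u$ and $H=\Hess u$. For a unit vector $e$ tangent to $\partial D_1$ we have $H(e,e)=|N|>0$. Therefore there are $\Lambda,c>0$ and $y_1\in(0,1)$ such that
\begin{equation}\label{convex}
H+\Lambda\,N\otimes N\geq c|N|^2I\qquad\textrm{on }\{y_1\leq u\leq1\}.
\end{equation}
Put $h=(1-y_1)/3$, $y_2=y_1+h$ and $y_3=y_1+2h$. Choose a smooth nonincreasing function $k:(0,1]\to[1,+\infty)$ such that, for every $y\in(0,1]$,
\begin{equation}\label{def_k}
H\geq-\tfrac12k(y)|N|^2I\qquad\textrm{on }\{y/2\leq u\leq1\},
\end{equation}
and set
\[
m(y)=\max_{[y,1]}\left(2k+4|k'|\right),\qquad m_1=m(y_1).
\]
Finally, take $\mu_0$ so large that $\nu=\mu_0-\Lambda$ and $\delta=e^{-\mu_0h}+2m_1/\mu_0$ satisfy
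\begin{equation}\label{constants}
\nu\geq2m_1,\qquad\frac{\delta}{h}\leq c(1-\delta),\qquad\frac{\nu}{e^{\nu h}-1}\leq c,
\end{equation}
and define the nonincreasing function
\[
\mu(y)=\max\left\{8m(y)/y,\ 2\mu_0\right\}.
\]
We have no control on the growth of $\mu$ as $y\to0$, and the next lemma needs none.

\begin{lemma}\label{lem_F}
There is a smooth positive function $F$ on $(0,+\infty)$, with $F,F'\to0$ at $0$, such that
\begin{equation}\label{steep}
F'\geq\mu F,\qquad FF''\geq\tfrac34(F')^2\qquad\textrm{on }(0,1],
\end{equation}
and such that $V_K=F(u)$, extended by zero on $K$, is smooth near $\overline D_1$, with all its derivatives vanishing on $K$.
\end{lemma}

\begin{proof}
Let $C:(0,1]\to[1,+\infty)$ be a nonincreasing function such that $C(y)$ bounds, on $\{y\leq u\leq1\}$, both $1/\dist(\cdot,K)$ and all partial derivatives of $u$ of order at most $1/y$. Put $\bar\mu(y)=\max\{\mu(y),2C(y/2)/y\}$ and
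\[
\lambda(y)=\sum_{j\geq1}\varepsilon_j\,\chi(y-2^{-j}),\qquad
\varepsilon_j=2^{-j}\min\left\{\frac1{\bar\mu(2^{-j})},\frac1{4\max\chi'}\right\}.
\]
Then $\lambda$ is smooth on $\R$, it is positive exactly on $(0,+\infty)$, and $0\leq\lambda'\leq1/4$. Only the terms with $2^{-j}<y$ contribute to $\lambda(y)$, so $\lambda\leq1/\bar\mu$ on $(0,1]$. We define
\[
F(y)=\exp\int_1^y\frac{dz}{\lambda(z)}.
\]
Since $F'=F/\lambda$ and $FF''=(1-\lambda')(F')^2$, the inequalities \eqref{steep} hold. Moreover, for $y\leq1/2$,
\[
\log F(y)\leq-\frac{y}{\lambda(2y)}\leq-C(y).
\]
By induction $F^{(i)}=F\lambda^{-i}p_i$, where $p_i$ is smooth on $\R$. The logarithmic derivative of $F^{1/2}\lambda^{-i}$ is $(\frac12-i\lambda')/\lambda$, which is positive near $0$ because $\lambda'(0)=0$. Thus $F^{(i)}=O(F^{1/2})$ as $y\to0$.

By the chain rule, as $x\to K$ each partial derivative of $F(u)$ of order $j$ is
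\[
O\left(C(u)^je^{-C(u)/2}\right)=O\left(C(u)^{-2}\right)=O\left(\dist(x,K)^2\right).
\]
So its extension by zero is differentiable at the points of $K$, with zero differential. This proves the last assertion.
\end{proof}

From \eqref{steep} we get $F''\geq\frac34\mu F'$, whence
\begin{equation}\label{Fsecond}
F''\geq2kF',\qquad F''\geq\mu_0F',\qquad F'\geq\mu_0F\qquad\textrm{on }(0,1].
\end{equation}
Together with \eqref{convex} this gives
\begin{equation}\label{hessV}
\Hess V_K\geq F'\left(c|N|^2I+\nu\,N\otimes N\right)\qquad\textrm{on }\{y_1\leq u\leq1\}.
\end{equation}

\begin{lemma}[Riccati inequality]\label{lem_ric}
Let $\kappa\geq0$ and let $q:J\to\overline D_1$ be a solution of $\ddot q=\kappa\nabla V_K(q)$ on a compact interval $J$. Then there is a Lipschitz family $U(s)$, $s\in J$, of symmetric matrices such that
\begin{equation}\label{riccati}
\dot U+U^2\leq\kappa\Hess V_K(q)\qquad\textrm{a.e. in }J,
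\end{equation}
and $U(s)=0$ whenever $q(s)\in\{y_3\leq u\leq1\}$.
\end{lemma}

\begin{proof}
If $\kappa=0$, or if $q$ is a constant in $K$, we take $U=0$. Otherwise we rescale the time so that $\kappa=1$. Let $E$ be the energy of $q$. If $E\leq0$, then $q$ does not meet $K$, since it could do so only with zero velocity and the points of $K$ are equilibria.

We shall define a continuous, piecewise smooth function $w$ on $(0,1]$, with finitely many corners, and set $U=\Gamma(wN,\dot q)$ off $K$ and $U=0$ on $K$. It is enough to check that the right hand side of \eqref{identity} is nonnegative on each closed piece. Indeed, the times at which $u(q)$ passes through a corner with nonzero derivative form a countable set. At the other times spent at a corner, $w(u(q))$ has derivative zero, and \eqref{identity} holds with either one-sided derivative of $w$. In checking the sign we may assume $P\geq0$, since $P=|\dot q|^2$ along $q$, and we shall use $\dot q^\perp\otimes\dot q^\perp\leq PI$.

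\smallskip
\emph{Step 1. The choice $w=k$ is admissible wherever}
\begin{equation}\label{slow}
mP\leq F'.
\end{equation}
In fact \eqref{slow} implies $kP\leq F'/2$ and $|k'|P\leq F'/4$. Hence $G\geq F'/2$, and by \eqref{def_k} the first term on the right of \eqref{identity} is at least $\frac14F'|N|^2I$. The third is at least $-\frac14F'|N|^2I$. The second is nonnegative, because $G'\geq F''-2kF'\geq0$ by \eqref{Gprime} and \eqref{Fsecond}.

Note that \eqref{slow} holds wherever $F\geq E$, since there $mP\leq4mF\leq\mu F\leq F'$.

\smallskip
\emph{Step 2. Definition of $w$ on $(0,y_1]$.} If $E\leq0$ we take $w=k$, which is admissible by Step 1.

Let $E>0$, and put $Q=F'/P$. Then $Q\to0$ at $0$, and where $F\leq E$ we have, by \eqref{steep},
\begin{equation}\label{logQ}
\frac{Q'}{Q}=\frac{F''}{F'}-\frac{F'}{E+F}\geq\frac{F'}{4F}\geq\frac\mu4.
\end{equation}
So the choice $w=Q$ is admissible where $F\leq E$, because it gives $G\equiv0$ and $w'\geq0$. This will always be our choice near $u=0$. For it, the field $wN=\nabla V_K/(2(E+V_K))$ is smooth across $K$ and vanishes there to infinite order. Thus $U$ is Lipschitz, and both sides of \eqref{riccati} vanish when $q\in K$.

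If $Q<m$ on all of $(0,y_1)$, then $F\leq E$ on $(0,y_1]$ by the last sentence of Step 1, and we take $w=Q$ on $(0,y_1]$.

Otherwise let $b\in(0,y_1)$ be the first point at which $Q=m$. Again $F\leq E$ on $(0,b]$, so $Q$ increases there. Let $a\in(0,b)$ be the point with $Q(a)=k(b)$. By \eqref{logQ},
\[
\frac{\mu(b)}4(b-a)\leq\log\frac{m(b)}{k(b)}\leq m(b),
\]
and the definition of $\mu$ gives $a\geq b/2$. We set
\[
w=\begin{cases}
Q&\textrm{on }(0,a],\\
k(b)&\textrm{on }[a,b],\\
k&\textrm{on }[b,y_1].
\end{cases}
\]
On $[a,b]$ we have $w'=0$, $G=P(Q-k(b))\geq0$ and $G'=F''-2k(b)F'\geq0$. Moreover $H+k(b)|N|^2I\geq0$ by \eqref{def_k}, since $u\geq b/2$. So this piece is admissible. On $[b,y_1]$ condition \eqref{slow} holds: we know this where $F\geq E$, and where $F\leq E$ we have $Q\geq Q(b)=m(b)\geq m$. So Step 1 applies to the last piece.

In all cases the value $w_1=w(y_1)$ satisfies
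\begin{equation}\label{w1}
0<w_1\leq m_1,\qquad w_1P(y_1)\leq F'(y_1).
\end{equation}

\smallskip
\emph{Step 3. Definition of $w$ on $[y_1,1]$.} We let $w$ equal $w_1$ on $[y_1,y_2]$, decrease linearly to $0$ on $[y_2,y_3]$, and vanish on $[y_3,1]$. For $y\geq y_1$, \eqref{w1} gives
\begin{equation}\label{w1P}
w_1P(y)\leq F'(y_1)+2m_1\left(F(y)-F(y_1)\right).
\end{equation}
As $F''\geq2m_1F'$, the right hand side is at most $F'(y)$. Hence $0\leq G\leq F'$. By \eqref{Gprime}, \eqref{constants} and \eqref{Fsecond},
\[
G'\geq(\mu_0-2m_1)F'\geq\Lambda G.
\]
In view of \eqref{convex}, the right hand side of \eqref{identity} is then at least
\[
\left(cG-|w'|P\right)|N|^2I.
\]
This is nonnegative where $w'=0$. On $[y_2,y_3]$, \eqref{w1P} and \eqref{Fsecond} yield
\[
w_1P\leq e^{-\mu_0h}F'+\frac{2m_1}{\mu_0}F'=\delta F',
\]
so that $cG-|w'|P\geq\left(c(1-\delta)-\delta/h\right)F'\geq0$ by \eqref{constants}.
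\end{proof}

We now extend $V_K$. By \eqref{hessV} it is defined, positive and has positive definite Hessian on an annulus $1\leq|x|\leq1+3\eta$, for some $\eta\in(0,1/3)$. Multiplying it by a cut-off function which equals $1$ on $\overline D_{1+\eta}$ and $0$ outside $D_{1+2\eta}$, we obtain a smooth function $V_1\geq0$ on $\R^2$.

Let $V_0$ be a smooth radial function on $\R^2$, or on $\overline D_3$, such that
\begin{equation}\label{V0}
V_0=0\ \textrm{ on }\overline D_1,\qquad\Hess V_0>0\ \textrm{ outside }\overline D_1.
\end{equation}
Then, for all sufficiently small $\varepsilon>0$, the function $V=V_0+\varepsilon V_1$ has zero set $K$ and satisfies
\begin{equation}\label{V}
V\geq V_0\geq0,\qquad V=\varepsilon V_K\ \textrm{ on }\overline D_1,\qquad\Hess V\geq0\ \textrm{ outside }D_1.
\end{equation}

\begin{proof}[Proof (of Theorem \ref{th_pot})]
If $K$ is a point, we take the squared distance from it. Otherwise, after a similarity, $K\subset D_1$, and we take $V$ as in \eqref{V}. Let $\xi$ solve \eqref{jacobi} with $\xi(s_0)=\xi(s_1)=0$, $s_0<s_1$. On the closure of each component of $\{s\in[s_0,s_1]:q(s)\in D_1\}$ define $U$ by Lemma \ref{lem_ric}, with $\kappa=\varepsilon$, and put $U=0$ elsewhere. Only finitely many components leave $\{u\geq y_3\}$. So $U$ is Lipschitz on $[s_0,s_1]$, and $\dot U+U^2\leq\Hess V$ a.e. This implies
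\begin{equation}\label{square}
|\dot\xi|^2+\Hess V(\xi,\xi)\geq|\dot\xi-U\xi|^2+\frac{d}{ds}\langle U\xi,\xi\rangle.
\end{equation}
By \eqref{jacobi} the left hand side has integral zero. Hence $\dot\xi=U\xi$, and $\xi\equiv0$.
\end{proof}

\section{Metrics without conjugate points and their axes}

We first produce the metric $g_0$. The holonomy of a closed geodesic is in general a nontrivial rotation, which has to be removed. To make room for this we create a cone angle larger than $2\pi$ and smooth it, in the manner of M. Gromov and W. Thurston, \cite{GT}.

\begin{lemma}\label{lem_g0}
Let $M$ and $\gamma$ be as in Theorem \ref{th_main}. Then $M$ has a smooth metric $g_0$ of nonpositive sectional curvature and contains a solid torus $\overline D_3\times(\R/\ell\mathbb Z)$, whose core represents $\gamma$, on which
\[
g_0=|dx|^2+f_0(x)^2dt^2,\qquad f_0=(c_0-2V_0)^{-1/2}.
\]
Here $V_0$ is radial and satisfies \eqref{V0}, and $c_0>2\max V_0$ is a constant.
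\end{lemma}

\begin{proof}
Consider metrics of the form
\[
dr^2+\sigma(r)^2\left(d\vartheta+\omega(r)dt\right)^2+f(r)^2dt^2,
\]
with $\vartheta$ of period $2\pi$ and $t$ periodic. On a thin embedded tube $r\leq r_0$ about the given geodesic, the hyperbolic metric has this form, with $\sigma=\sinh r$, $f=\cosh r$ and $\omega$ equal to a constant $\omega_0$. We may assume $2\sinh^2r_0<1$.

Put $\beta=\sigma\omega'/(2f)$. In the orthonormal frame dual to $\sigma(d\vartheta+\omega dt)$, $f\,dt$, the shape operator $S$ of the flat tori $r=\mathrm{const}$ satisfies
\[
S=\begin{pmatrix}\sigma'/\sigma&\beta\\ \beta&f'/f\end{pmatrix},\qquad
\nabla_{\partial_r}S+S^2=\begin{pmatrix}\sigma''/\sigma-\beta^2&\beta'+2\beta\sigma'/\sigma\\ \beta'+2\beta\sigma'/\sigma&f''/f+3\beta^2\end{pmatrix}.
\]
Since $S$ is parallel along the tori, the Gauss, Codazzi and Riccati equations show that the curvature operator is block diagonal, with blocks $-\det S$ and $-(\nabla_{\partial_r}S+S^2)$. In particular the curvature is nonpositive where $\omega$ is constant and $\sigma$, $f$ are convex and nondecreasing.

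Replace $\sinh r$ to the left of $r_0/2$ by its tangent line at $r_0/2$, making the junction smooth by cutting off the second derivative on a short interval. We get a smooth convex function $\sigma_0$ on $[a,r_0]$ which equals $\sinh r$ near $r_0$ and $(1+\eta)(r-a)$ near $a$, for some $a>0$ and $\eta>0$. For large $T$ and $\rho>0$ define
\[
\sigma=\int_0^\rho\left[1+\eta\,\chi\left(\frac43+\frac{\log z}{3T}\right)\right]dz,\qquad
\omega=\omega_0\,\chi\left(3+\frac{\log\rho}{T}\right).
\]
For $\rho\geq e^{-T}$ we have $\omega=\omega_0$ and $\sigma=(1+\eta)(\rho-\rho_T)$, where $0\leq\rho_T\leq e^{-T}$. Setting $\rho=r-a+\rho_T$, we can therefore continue $\sigma$ by $\sigma_0$. We keep $f=\cosh r$ for $\rho\geq e^{-4T}$, and we note that $r\geq a/2$ throughout.

The function $\sigma$ is convex and increasing, and $\omega$ varies only for $e^{-3T}\leq\rho\leq e^{-2T}$. On this interval, with positive constants $c_1$, $C_1$ independent of $T$,
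\[
|\beta|\leq\frac{C_1}{T},\quad
\left|\beta'+2\beta\frac{\sigma'}{\sigma}\right|\leq\frac{C_1}{T\rho},\quad
\frac{\sigma''}{\sigma}\geq\frac{c_1}{T\rho^2},\quad
\frac{f''}{f}=1,\quad
\frac{\sigma'f'}{\sigma f}\geq\frac{c_1}{\rho}.
\]
Hence for large $T$ both $S$ and $\nabla_{\partial_r}S+S^2$ are positive definite there.

Write $e^{-4T}=3\rho_0$. For $\rho\leq3\rho_0$ we have $\sigma=\rho$ and $\omega=0$, so the metric is a warped product over a flat disc. At $\rho=3\rho_0$ the function $-\frac12\cosh^{-2}r$ has positive first and second derivatives. So we can choose a smooth function $V_0(\rho)$ which vanishes on $[0,\rho_0]$, has $V_0''>0$ on $(\rho_0,3\rho_0]$, and equals $\frac12(c_0-\cosh^{-2}r)$ near $3\rho_0$, for some constant $c_0$. On $\rho\leq3\rho_0$ we take $f=(c_0-2V_0)^{-1/2}$, which is convex and nondecreasing.

We have replaced the tube by a solid torus with the same meridian, so we have a metric of nonpositive curvature on $M$. It remains to multiply it by $\rho_0^{-2}$ and to rescale the coordinates.
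\end{proof}

Next consider a metric $|dx|^2+f(x)^2dt^2$ with $f=(c_0-2V)^{-1/2}$. We have
\begin{equation}\label{fV}
\nabla f=f^3\nabla V,\qquad\Hess f=f^3\Hess V+3f^{-1}df\otimes df,
\end{equation}
where gradients and Hessians are Euclidean. Along a geodesic $\alpha=(q,t)$ the quantity $p=f^2\dot t$ is constant, and
\begin{equation}\label{geod}
\ddot q=f\dot t^{\,2}\nabla f=p^2\nabla V.
\end{equation}
For a field $Y=\xi+\tau\partial_t$ along $\alpha$, with $\xi\in\R^2$, let
\[
\mathcal I=|\nabla_{\dot\alpha}Y|^2-\langle R(Y,\dot\alpha)\dot\alpha,Y\rangle
\]
be the integrand of the index form. The next lemma compares it with the second variation computed in coordinates. An analogous formula for metrics with a torus of symmetries is used in \cite[Section 4]{OAI}.

\begin{lemma}\label{lem_index}
We have $\mathcal I=\mathcal E+\dot B$, where
\[
\mathcal E=|\dot\xi|^2+p^2\Hess V(\xi,\xi)+\left(f\dot\tau+2\dot t\,df(\xi)\right)^2,\qquad
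B=f\dot f\tau^2-2f\dot t\,\tau\,df(\xi).
\]
If $Y$ is orthogonal to $\dot\alpha$ and $\Hess V\geq\lambda I$ at $q(s)$, with $\lambda\geq0$, then $\mathcal I\geq\lambda p^2|\xi|^2$ at $s$.
\end{lemma}

\begin{proof}
Put $\zeta=\dot t\,\xi-\tau\dot q$ and $Z=\dot t\,df(\xi)$. The formulas for the connection and the curvature of a warped product give
\begin{equation}\label{Iexplicit}
\mathcal I=|\dot\xi-f\dot t\,\tau\nabla f|^2+\left(f\dot\tau+\dot f\tau+Z\right)^2+f\Hess f(\zeta,\zeta).
\end{equation}
Using \eqref{geod} and $\frac d{ds}(f\dot t\,)=-\dot f\dot t$, we find
\begin{align*}
\dot B={}&2f\dot f\tau\dot\tau+\dot f^2\tau^2+f\tau^2\Hess f(\dot q,\dot q)+f^2\dot t^{\,2}\tau^2|\nabla f|^2\\
&+2\dot f\tau Z-2f\dot\tau Z-2f\dot t\,\tau\Hess f(\dot q,\xi)-2f\dot t\,\tau\,df(\dot\xi).
\end{align*}
Therefore
\[
\mathcal I-\dot B=|\dot\xi|^2+(f\dot\tau+2Z)^2+f\dot t^{\,2}\Hess f(\xi,\xi)-3Z^2,
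\]
and this equals $\mathcal E$ by \eqref{fV}.

If $Y\perp\dot\alpha$, then $\langle\xi,\dot q\rangle=-f^2\dot t\,\tau$, so that $|\zeta|^2\geq\dot t^{\,2}|\xi|^2$. By \eqref{Iexplicit} and \eqref{fV},
\[
\mathcal I\geq f^4\lambda|\zeta|^2\geq\lambda p^2|\xi|^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof (of Theorem \ref{th_main})]
Take $g_0$ and $V_0$ from Lemma \ref{lem_g0}, and let $V=V_0+\varepsilon V_1$ be as in \eqref{V}. We define $g$ by replacing $f_0$ with $f=(c_0-2V)^{-1/2}$ on the solid torus. For small $\varepsilon$ this is a smooth metric on $M$. It satisfies $g\geq g_0$, and it tends to $g_0$ in $C^\infty$ as $\varepsilon\to0$. By \eqref{V} and \eqref{fV}, $\Hess f\geq0$ outside $D_1$. Hence $g$ has nonpositive curvature outside $\mathcal T=D_1\times(\R/\ell\mathbb Z)$.

\smallskip
\emph{Step 1. The metric $g$ has no conjugate points.} Let $\alpha:[s_0,s_1]\to M$ be a geodesic, and let $Y$ be a smooth normal field along it which vanishes at the ends. It suffices to show that $\int\mathcal I\,ds\geq0$, because a pair of conjugate points makes the index form of a longer segment take negative values. Outside $\mathcal T$ we have $\mathcal I\geq0$. So we only need to prove that $\int_J\mathcal I\,ds\geq0$ when $J$ is the closure of a component of $\alpha^{-1}(\mathcal T)$.

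On $J$ we have $\ddot q=\kappa\nabla V_K$, with $\kappa=\varepsilon p^2$. Let $U$ be given by Lemma \ref{lem_ric}. Define a Lipschitz function $\theta$ on $\overline D_1$ by setting $\theta=1$ on $K\cup\{u\leq y_3\}$ and
\[
\theta=\frac{e^{\nu(1-u)}-1}{e^{\nu h}-1}\qquad\textrm{on }\{y_3\leq u\leq1\}.
\]
On the latter set, by \eqref{constants}, its derivative with respect to $u$ satisfies
\begin{equation}\label{theta}
0\leq-\theta'\leq c+\nu\theta.
\end{equation}
We claim that the Lipschitz function $\Phi=\langle U\xi,\xi\rangle+\theta B$ satisfies $\mathcal I\geq\dot\Phi$ a.e. in $J$.

At almost every time with $q\in K\cup\{u\leq y_3\}$ we have $\dot\theta=0$. There, by Lemma \ref{lem_index} and \eqref{riccati}, and as in \eqref{square},
\[
\mathcal I-\dot\Phi=\mathcal E-\frac d{ds}\langle U\xi,\xi\rangle\geq|\dot\xi-U\xi|^2\geq0.
\]
Where $u>y_3$ the matrix $U$ vanishes, and
\begin{equation}\label{mix}
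\mathcal I-\dot\Phi=(1-\theta)\mathcal I+\theta\mathcal E-\theta'\dot uB.
\end{equation}
Put $W=\kappa F'\langle N,\xi\rangle^2$. By \eqref{hessV} and Lemma \ref{lem_index},
\[
\mathcal I\geq cW,\qquad\mathcal E\geq(c+\nu)W.
\]
Moreover $\nabla f=\varepsilon f^3F'N$, so that
\[
\dot uB=\varepsilon f^4F'\left[\left(\tau\dot u-\dot t\,\langle N,\xi\rangle\right)^2-\dot t^{\,2}\langle N,\xi\rangle^2\right]\geq-W.
\]
Thus \eqref{mix} is at least $(c+\nu\theta+\theta')W$, which is nonnegative by \eqref{theta}. This proves the claim.

At each end of $J$ either $Y=0$, or $q\in\partial D_1$ and then $U$ and $\theta$ vanish. In both cases $\Phi=0$. Hence $\int_J\mathcal I\,ds\geq0$.

\smallskip
\emph{Step 2. Distances between vertical lines.} Let $D_3\times\R\subset\tM$ be the lift of the solid torus on which $\gamma$ acts by $t\mapsto t+\ell$. Denote by $d$ and $d_0$ the distances of $g$ and $g_0$ on $\tM$, so that $d\geq d_0$. For both metrics all geodesics of $\tM$ minimize. On $\overline D_1$ the function $f_0$ equals the constant $f_*=c_0^{-1/2}$, so on $\overline D_1\times\R$ the distance $d_0$ is that of the flat product. For $x\in K$ we have $f(x)=f_*$ and $\nabla f(x)=0$. Hence $\{x\}\times\R$ is an axis of $\gamma$ for $g$, and $d=d_0$ along it.

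We claim that, uniformly in $x_1,x_2\in K$,
\begin{equation}\label{shortcut}
(d-d_0)\left((x_1,t_1),(x_2,t_2)\right)\to0\qquad\textrm{as }T=|t_2-t_1|\to+\infty.
\end{equation}
For small $\rho>0$, a maximal $\rho$-separated subset of $K$ has $O(\rho^{-2})$ points, and the open $\rho$-discs about them cover $K$. Since $K$ is connected, $x_1$ and $x_2$ are joined by a polygonal path of length $O(\rho^{-1})$ within distance $2\rho$ of $K$. On this path $f\leq f_*+O(\rho^4)$, because $V$ vanishes to infinite order on $K$. Running along it at constant speed, while $t$ goes linearly from $t_1$ to $t_2$, we get a curve of $g$-length at most
\[
f_*T+O(\rho^4T)+O(\rho^{-2}T^{-1}).
\]
The $d_0$-distance of its ends is at least $f_*T$, so the choice $\rho=T^{-1/3}$ proves \eqref{shortcut}.

\smallskip
\emph{Step 3. Conclusion.} Fix $x_0\in K$ and let $L=\{x_0\}\times\R$. Let $\alpha$ be a complete unit speed geodesic of $g$ which stays within distance $r$ of $L$. We show that $\alpha$ is a vertical line over a point of $K$. Every axis of $\gamma$ stays at bounded distance from $L$, so this will prove both i) and ii).

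For $s_1<s_2$ put
\[
e(s_1,s_2)=s_2-s_1-d_0(\alpha(s_1),\alpha(s_2))=(d-d_0)(\alpha(s_1),\alpha(s_2)).
\]
Since $d=d_0$ on $L$, we have $0\leq e\leq4r$. By the triangle inequality,
\begin{equation}\label{super}
e(s_1,s_3)\geq e(s_1,s_2)+e(s_2,s_3)\qquad\textrm{for }s_1<s_2<s_3.
\end{equation}

Suppose first that $e\equiv0$. Then $\alpha$ is a unit speed geodesic of $g_0$ as well. By the flat strip theorem for $g_0$, it either coincides with $L$ or bounds a flat strip with $L$. Such a strip is swept out by the geodesics which leave $L$ in the direction of a parallel normal field. So, as long as it stays in $D_3\times\R$, it has the form $\{(x_0+zv,t)\}$ for a unit vector $v\in\R^2$, and its metric is $dz^2+f_0(x_0+zv)^2dt^2$. By \eqref{V0} it cannot leave $\overline D_1\times\R$ and remain flat. Hence $\alpha$ is the vertical line over some $x\in\overline D_1$. It has unit speed for both metrics, so $f(x)=f_0(x)$, that is, $x\in K$.

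In the general case, \eqref{super} and the boundedness of $e$ imply that $e(s-l,s+l)\to0$ as $s\to\pm\infty$, for every $l>0$. Given $s_j\to\pm\infty$, we pass to a subsequence and choose integers $n_j$ such that the geodesics $\gamma^{n_j}\alpha(s_j+\cdot)$ converge. The limit stays within distance $r$ of $L$ and has $e\equiv0$, so it lies in $K\times\R$. It follows that
\[
d(\alpha(s),K\times\R)\to0\qquad\textrm{as }s\to\pm\infty.
\]
By \eqref{shortcut} we get $e(-s,s)\to0$ as $s\to+\infty$. Then \eqref{super} forces $e\equiv0$, and we are in the case already treated.
\end{proof}

\begin{proof}[Proof (of Corollary \ref{cor_main})]
A shortest closed geodesic of a closed orientable hyperbolic three-manifold $M$ is simple, so Theorem \ref{th_main} applies to it. Let $K$ be the pseudo-arc, which is an uncountable nonseparating plane continuum containing no arc; see \cite{Bin}. The path components of $A_\gamma=K\times\R$ are then the single axes. Being connected but not path connected, $A_\gamma$ is not locally rectifiably path connected. The assertion on bi-asymptotic geodesics follows from ii) of Theorem \ref{th_main}.

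For $n>3$ we take the product of $(M,g)$ with a flat torus of dimension $n-3$. It has no conjugate points, and the union of the axes of $(\gamma,0)$ is $K\times\R^{n-2}$.
\end{proof}

For the last proof we need the following known facts. They hold on every smooth closed manifold without conjugate points, for every deck transformation $\gamma\neq1$.
\begin{itemize}
\item[(a)] The set $A_\gamma$ is nonempty, and it is both the minimum set and the critical set of $d_\gamma(x)=d(x,\gamma x)$. All axes are translated by the same amount. The function induced by $d_\gamma$ on the quotient of $\tM$ by the centralizer of $\gamma$ is proper. See \cite[Lemmas 2.1 and 2.2]{CS} and \cite[Section 2]{IK}.
\item[(b)] The Busemann function of an axis of $\gamma$ decreases at unit rate along every axis of $\gamma$, \cite[Lemma 2.4]{IK}.
\item[(c)] Busemann functions on $\tM$ are $C^1$, with Lipschitz gradient of unit length, \cite{Esc}, \cite{Kni}.
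\end{itemize}

\begin{proof}[Proof (of Theorem \ref{th_char})]
In the fundamental group of a closed hyperbolic manifold, nontrivial elements have cyclic centralizers. So ii) implies i) by Theorem \ref{th_main}, the case of a point being realized by the hyperbolic metric itself.

For the converse we refine the proof of connectedness given in \cite{CS}. Let $b$ be the Busemann function of an axis of $\gamma$. By (c), $\Sigma=b^{-1}(0)$ is a $C^1$ surface, and the flow of $\nabla b$ gives a homeomorphism $\Sigma\times\R\to\tM$. Thus $\Sigma$ is contractible, hence homeomorphic to $\R^2$. By (b) the axes are flow lines. So the space of axes is homeomorphic to $K=A_\gamma\cap\Sigma$, and $A_\gamma/\langle\gamma\rangle$ is homeomorphic to $K\times S^1$.

Since $\langle\gamma\rangle$ has finite index in the centralizer, (a) shows that $d_\gamma$ is proper on $\tM/\langle\gamma\rangle$ and has no critical value above its minimum. Hence $K$ is compact. Moreover, for each $\eta>0$ the compact set $\{d_\gamma\leq\min d_\gamma+\eta\}$ is a deformation retract of $\tM/\langle\gamma\rangle$, which has the homotopy type of a circle. These sets decrease to $A_\gamma/\langle\gamma\rangle$. By the continuity of \v Cech cohomology,
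\[
\check H^*(K\times S^1;\mathbb Q)\cong H^*(S^1;\mathbb Q).
\]
The K\"unneth formula now shows that $K$ is connected and that $\check H^1(K;\mathbb Q)=0$. By Alexander duality, $K$ does not separate $\Sigma$.
\end{proof}

\end{document}
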